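\documentclass[reqno,tbtags,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\p}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{mlem}{Main Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Curves spanned by equilateral triangles]{Integrality of diagonals of curves spanned by equilateral triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kenyon asked which closed polygons with unit sides in~$\R^3$ can be domed, that is, spanned by a surface made of unit equilateral triangles. Glazyrin and Pak showed that the diagonals of a domed rhombus are algebraically dependent, and conjectured that in the planar case they are algebraic numbers. We prove this conjecture in a stronger form: the diagonals are algebraic integers. In particular, the planar rhombus with diagonals $6/5$ and~$8/5$ cannot be domed. We also show that almost every planar $N$-gon, $N\ge5$, cannot be domed, and that almost every spatial $N$-gon is not cobordant to any shorter curve. The latter disproves another conjecture of Glazyrin and Pak, previously refuted only for orientable surfaces. No orientability is assumed anywhere. The main theorem extends to $k$-dimensional cycles in~$\R^{2k+1}$. For curves with algebraic diagonals, our obstruction is complete if all triangles whose side lengths are algebraic integers are allowed. The proofs use the clique complex of a place, introduced by Gaifullin in his proof of the Bellows Conjecture.
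\end{abstract}

\maketitle

\section{Introduction}

The unit square bounds a surface made of four unit equilateral triangles, namely, the lateral surface of a pyramid. A closed polygon in~$\R^3$ with sides of length~$1$ is called an \textit{integral curve}, and a polyhedral surface made of unit equilateral triangles that it bounds is called a \textit{dome} over it. Self-intersections are allowed. Kenyon asked whether every integral curve can be domed (see~\cite{GP}). The answer is negative already for quadrangles. Denote by~$\rho(a,b)$ the integral curve~$ABCD$ with diagonals $|AC|=a$ and $|BD|=b$, where $a,b>0$ and $a^2+b^2\le4$. It is called a \textit{unit rhombus}, and it is planar if and only if $a^2+b^2=4$.

\begin{theorem}[Glazyrin, Pak~\cite{GP}]\label{theorem_GP}
If $\rho(a,b)$ can be domed, then $F(a^2,b^2)=0$ for a non-zero polynomial $F\in\Q[x,y]$.
\end{theorem}

The proof builds on the work of A.~Gaifullin and S.~Gaifullin on doubly periodic surfaces~\cite{GG}. Glazyrin and Pak also showed that the curves that can be domed are dense and include all regular polygons. Later Anan'in and Korshunov~\cite{AK} proved that the boundaries of the realizations of an \textit{orientable} surface form an isotropic subset of the symplectic moduli space of polygons. Hence almost every integral curve has no orientable dome.

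Theorem~\ref{theorem_GP} says nothing about planar rhombi, since their diagonals are always algebraically dependent. The symplectic argument does not help either, since planar polygons themselves form an isotropic subset. Glazyrin and Pak conjectured \cite[Section~5]{GP} that \textit{the diagonals of a planar rhombus that can be domed are algebraic numbers.} Besides, to our knowledge, no curve with algebraic diagonals has been shown to have no dome. In this paper we prove the conjecture and give such examples.

We shall use a very permissive notion of a dome. All chains and homology groups below have coefficients in~$\Z/2$. We regard a finite union of integral curves as the sum of its sides.

\begin{defin}\label{def_dome}
A union of integral curves \textit{can be domed} if it is the boundary of a finite sum of unit equilateral triangles in~$\R^3$. Two such unions are \textit{cobordant} if their sum can be domed.
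\end{defin}

Any spanning surface, orientable or not, yields such a sum. So our negative results apply to domes of all topological types.

We say that a polynomial in $d_1,\ldots,d_r$ is \textit{jointly monic} if for some $M\ge1$ it has degree at most~$M$ in each variable, and the coefficient of $(d_1\cdots d_r)^M$ is~$1$. Our main result is the following strengthening of Theorem~\ref{theorem_GP}.

\begin{theorem}\label{theorem_main}
If $\rho(a,b)$ can be domed, then $F(a^2,b^2)=0$ for a jointly monic polynomial $F\in\Z[x,y]$.
\end{theorem}

For example, a rhombus spanned by four unit triangles with a common vertex satisfies $a^2b^2-4a^2-4b^2+12=0$. The point of the theorem is that the coefficients are integers and the leading one is~$1$. The polynomial $F(x,4-x)$ then has leading coefficient~$\pm1$. Also, if $x$ and~$y$ are rationals whose denominators are divisible by a prime~$p$, then the leading term of~$F(x,y)$ has smaller $p$-adic order than all other terms. Thus we obtain

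\begin{cor}\label{cor_main}
Suppose that $\rho(a,b)$ can be domed.
\begin{enumerate}
\item If $\rho(a,b)$ is planar, then $a$ and~$b$ are algebraic integers.
\item If $a^2$ and~$b^2$ are rational, then their denominators are coprime.
\end{enumerate}
\end{cor}

So the planar rhombus $\rho\bigl(\frac65,\frac85\bigr)$ and the rhombus $\rho\bigl(\frac12,\frac12\bigr)$ cannot be domed. An additional argument gives finer restrictions.

\begin{theorem}\label{theorem_res}
Suppose that $\rho(a,b)$ can be domed.
\begin{enumerate}
\item If $a^2$ and~$b^2$ are rational, and a prime~$p$ divides the denominator of~$b^2$, then $a^2$ is $p$-integral and is congruent to a square modulo~$p$.
\item If $a$ is algebraic and $a\ne1$, then $b$ is algebraic.
\end{enumerate}
\end{theorem}

For instance, $\rho(\sqrt2,1/\sqrt3)$ cannot be domed. Let us turn to longer curves. The sides of a planar integral curve can be regarded as complex numbers $u_1,\ldots,u_N$ of modulus~$1$ with zero sum.

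\begin{theorem}\label{theorem_planar}
Suppose that $N\ge5$. A planar integral curve such that $u_1,\ldots,u_{N-2}$ are algebraically independent over~$\Q$ cannot be domed. Hence almost every planar integral curve with $N$ sides cannot be domed.
\end{theorem}

Glazyrin and Pak \cite[Section~5]{GP} also conjectured that every integral curve is cobordant to a unit rhombus. Miranda~\cite{Mir} showed that this is false for orientable domes, and that every integral curve is cobordant to a finite union of rhombi. We disprove the conjecture without the orientability assumption, and show that typically a curve cannot be shortened at all.

\begin{theorem}\label{theorem_cob}
Suppose that $N\ge4$. Almost every integral curve in~$\R^3$ with $N$ sides is not cobordant to any union of integral curves with fewer than $N$ sides in total. In particular, it cannot be domed.
\end{theorem}

Theorem~\ref{theorem_main} is a special case of a statement on arbitrary edge lengths and arbitrary dimensions. Let $\V$ be a finite set. A $k$-\textit{simplex} is a subset of~$\V$ of cardinality~$k+1$, and a $k$-\textit{chain} is a sum of $k$-simplices. The vertices and edges of a chain are those of the simplices that enter it. For a mapping $P\colon\V\to\R^n$, we put $\ell_{uv}=|P(u)-P(v)|^2$.

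\begin{theorem}\label{theorem_general}
Suppose that $k\ge1$ and $n\le2k+1$. Let $Y$ be a $(k+1)$-chain, and let $\sigma$ be a $k$-simplex that enters~$\partial Y$. Let $w_1,\ldots,w_r$ be all vertices of~$\partial Y$ not in~$\sigma$, and choose arbitrary vertices $v_1,\ldots,v_r\in\sigma$. Then there is a jointly monic relation
$$
F(\ell_{v_1w_1},\ldots,\ell_{v_rw_r})=0
$$
that holds for all mappings $P\colon\V\to\R^n$. The coefficients of~$F$ are polynomials with integer coefficients in the squared edge lengths of~$Y$.
\end{theorem}

To obtain Theorem~\ref{theorem_main}, take $k=1$, $\sigma=AB$, and the diagonals~$AC$ and~$BD$. For a domed curve $p_0\ldots p_{N-1}$ with distinct vertices we get a jointly monic relation over~$\Z$ among the squares of the $N-2$ diagonals $p_0p_2,\ldots,p_0p_{N-2}$ and~$p_1p_{N-1}$.

Here is a higher-dimensional example. Take $0<d<\sqrt2$, a regular simplex $c_0\ldots c_k$ in~$\R^k$ with edge length $\sqrt{1-d^2/2}$, and an orthonormal basis $e_0,\ldots,e_k$ of the orthogonal complement of~$\R^k$ in~$\R^{2k+1}$. The points $c_i\pm\frac d2e_i$ are the vertices of a $k$-cycle with unit edges, combinatorially the boundary of a cross-polytope. Applying Theorem~\ref{theorem_general} to its $k+1$ diagonals, we get

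\begin{cor}\label{cor_cross}
If this cycle is the boundary of a sum of regular unit $(k+1)$-simplices in~$\R^{2k+1}$, then $d$ is an algebraic integer.
\end{cor}

The cycle lies on a sphere of radius less than~$1$, so in~$\R^{2k+2}$ it bounds a cone with unit edges for every~$d$. Hence the bound $n\le2k+1$ is sharp.

Finally, we describe exactly what our obstruction detects. Let $\gamma$ be a closed polygon in~$\R^3$ with distinct vertices. Assume that all squared distances between its vertices lie in a number field~$\K\subset\R$, and that its side lengths are algebraic integers. For a non-zero prime ideal~$\p$ of the ring of integers of~$\K$, let $K_{\p}(\gamma)$ be the simplicial complex whose simplices are the sets of vertices of~$\gamma$ with $\p$-integral pairwise squared distances. It is a full simplex for all but finitely many~$\p$.

\begin{theorem}\label{theorem_lg}
The following conditions are equivalent.
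\begin{enumerate}
\item $\gamma$ is the boundary of a finite sum of (possibly degenerate) triangles in~$\R^3$ whose side lengths are algebraic integers.
\item $\gamma$ is homologous to zero in~$K_{\p}(\gamma)$ for every~$\p$.
\end{enumerate}
\end{theorem}

We do not obtain a criterion for domes made of unit triangles only. In particular, the conjecture of Glazyrin and Pak that the triangle with sides $2,2,1$ cannot be domed is not decided here. This triangle satisfies condition~(1) trivially.

Let us comment on the proofs. Places were brought into the theory of polyhedra by Connelly, Sabitov, and Walz~\cite{CSW}, and were used in~\cite{GG} and~\cite{GP}. Our starting point is the following idea of Gaifullin~\cite{Gai12}. To a place~$\varphi$ he assigned the clique complex~$K_\varphi$ formed by the pairs of points with finite squared distance. He proved that in dimension~$n$ it collapses on a subcomplex of dimension at most~$\bigl[\frac n2\bigr]$, and deduced the Bellows Conjecture from the vanishing of the homology above this dimension. We look at the highest dimension in which the homology need not vanish. It turns out that a non-zero class in this dimension cannot be killed by adding further points. So the inner vertices of a dome can be discarded, whatever its topology is. The determinant argument that we use for this is a version of the one in \cite[Section~6]{Gai12}; Gram matrices were treated in a similar way in~\cite{Gai17}. The proof of Theorem~\ref{theorem_res} also uses the idea of zero-sum cycles due to Gallet, Grasegger, Legersk\'y, and Schicho~\cite{GGLS}.

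The paper is organized as follows. In section~\ref{section_alg} we restate Theorem~\ref{theorem_general} algebraically, and in section~\ref{section_places} we collect the facts on places. In section~\ref{section_scheme} we formulate Main Lemma and deduce the theorem from it. Main Lemma is proved in section~\ref{section_lemma}. Theorems~\ref{theorem_res}, \ref{theorem_planar}, \ref{theorem_cob}, and~\ref{theorem_lg} are proved in sections \ref{section_res}, \ref{section_planar}, \ref{section_cob}, and~\ref{section_lg} respectively.

\section{Algebraic reformulation}\label{section_alg}

Let $\x$ be the set of independent variables $x_{v,i}$, where $v\in\V$ and $1\le i\le n$. Consider the elements
$$
\ell_{uv}=\sum_{i=1}^n(x_{u,i}-x_{v,i})^2
$$
of the field~$\Q(\x)$. They are non-zero for $u\ne v$. Let $R_Y\subset\Q(\x)$ be the subring with unity generated by the~$\ell_{uv}$ such that $\{u,v\}$ is an edge of~$Y$. An identity in~$\Z[\x]$ remains true after any real substitution. So it suffices to prove the following.

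\begin{theorem}\label{theorem_alg}
In the setting of Theorem~\ref{theorem_general}, the elements $\ell_{v_1w_1},\ldots,\ell_{v_rw_r}$ of~$\Q(\x)$ satisfy a jointly monic relation with coefficients in~$R_Y$.
\end{theorem}

Over any field~$E$ we write $x\cdot y=\sum x_iy_i$ for $x,y\in E^n$, and call $(x-y)\cdot(x-y)$ the squared distance between $x$ and~$y$.

\section{Places}\label{section_places}

A \textit{place} of a field~$E$ is a mapping $\varphi\colon E\to L\cup\{\infty\}$, where $L$ is a field, of the following form. The elements $a$ with $\varphi(a)\ne\infty$, which are called \textit{finite}, form a subring; $\varphi$ is a homomorphism on this subring; and $\varphi(1/a)=0$ whenever $\varphi(a)=\infty$. A place determines a multiplicative valuation $a\mapsto|a|$ with values in an ordered Abelian group with zero adjoined. We have $|ab|=|a|\,|b|$ and $|a+b|\le\max(|a|,|b|)$, with equality if $|a|\ne|b|$. An element $a$ is finite if and only if $|a|\le1$, and $\varphi(a)=0$ if and only if $|a|<1$. From now on, $|\cdot|$ applied to a field element always denotes this valuation.

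We need two standard facts, see~\cite[Chapter~I]{Lan}.

\begin{lem}\label{lem_ext}
Any homomorphism from a subring of~$E$ to an algebraically closed field extends to a place of~$E$. An element of~$E$ is integral over a subring~$R$ if and only if it is finite for every place that is finite on~$R$.
\end{lem}

In particular, algebraic integers are finite for every place of~$\R$ or~$\C$. The second fact has the following version for several elements.

\begin{lem}\label{lem_joint}
Let $R\subset E$ be a subring, and let $d_1,\ldots,d_r\in E$ be non-zero. Assume that every place of~$E$ that is finite on~$R$ is finite on at least one~$d_i$. Then $d_1,\ldots,d_r$ satisfy a jointly monic relation with coefficients in~$R$.
\end{lem}

\begin{proof}
Let $I$ be the ideal of $R'=R[d_1^{-1},\ldots,d_r^{-1}]$ generated by $d_1^{-1},\ldots,d_r^{-1}$. Suppose $I$ is contained in a maximal ideal~$\mathfrak m$. Extend the homomorphism from~$R'$ to the algebraic closure of~$R'/\mathfrak m$ to a place. This place is finite on~$R$ and infinite on every~$d_i$, which is impossible. So $1\in I$, that is,
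$$
1=\sum_{\alpha\ne0}c_\alpha d_1^{-\alpha_1}\cdots d_r^{-\alpha_r},\qquad c_\alpha\in R,\quad\alpha_i\ge0.
$$
It remains to multiply this by $(d_1\cdots d_r)^M$ for a large~$M$.
\end{proof}

\section{Scheme of proof of Theorem~\ref{theorem_alg}}\label{section_scheme}

Let $E$ be a field with a place~$\varphi$, and let $P\colon\V\to E^n$ be a mapping of a finite set. Denote the squared distances by~$\ell_{uv}$. Following~\cite{Gai12}, we let $K_\varphi$ be the simplicial complex of all subsets $\tau\subset\V$ such that $\ell_{uv}$ is finite for all $u,v\in\tau$. For $\W\subset\V$, we denote by~$K_\varphi[\W]$ the full subcomplex on the vertex set~$\W$.

\begin{mlem}
Suppose that $k\ge1$ and $n\le2k+1$. Then the homomorphism $H_k(K_\varphi[\W])\to H_k(K_\varphi)$ is injective for every $\W\subset\V$.
\end{mlem}

\begin{cor}\label{cor_key}
Suppose that $k\ge1$ and $n\le2k+1$. Let $Y$ be a $(k+1)$-chain such that $\ell_{uv}$ is finite for all its edges, and let $\sigma$ be a $k$-simplex that enters~$\partial Y$. Then $\partial Y$ has a vertex $w\notin\sigma$ such that $\ell_{vw}$ is finite for all $v\in\sigma$.
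\end{cor}

\begin{proof}
Let $\W$ be the vertex set of~$\partial Y$. Since $Y$ is a chain in~$K_\varphi$, Main Lemma gives a chain~$Y'$ in~$K_\varphi[\W]$ with $\partial Y'=\partial Y$. Some simplex of~$Y'$ contains~$\sigma$. Take for~$w$ its remaining vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_alg}]
Put $E=\Q(\x)$ and $P(v)=(x_{v,1},\ldots,x_{v,n})$. Let $\varphi$ be a place of~$E$ that is finite on~$R_Y$. The vertex~$w$ in Corollary~\ref{cor_key} is one of the~$w_i$, and then $\ell_{v_iw_i}$ is finite. So Lemma~\ref{lem_joint} applies.
\end{proof}

\section{Proof of Main Lemma}\label{section_lemma}

Fix a vertex $o\in\V$, and let $\Lambda$ be its link in~$K_\varphi$. For vertices $u,v$ of~$\Lambda$, put
$$
g(u,v)=2\bigl(P(u)-P(o)\bigr)\cdot\bigl(P(v)-P(o)\bigr)=\ell_{ou}+\ell_{ov}-\ell_{uv}.
$$
The matrix $\bigl(g(u,v)\bigr)$ has rank at most~$n$. Since $\ell_{ou}$ and~$\ell_{ov}$ are finite, $g(u,v)$ is finite if and only if $u=v$ or $\{u,v\}$ is an edge of~$\Lambda$.

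\begin{lem}\label{lem_pairs}
Let $\Lambda'$ be a full subcomplex of~$\Lambda$ with $\widetilde H_j(\Lambda')\ne0$, where $j\ge0$. Then $\Lambda'$ has vertices $u_0,v_0,\ldots,u_j,v_j$ such that the elements $h_i=g(u_i,v_i)$ have the following properties.
\begin{itemize}
\item[(i)] $|h_i|>1$.
\item[(ii)] $|g(w,w')|\le|h_i|$ for all $w,w'\in\{u_i,v_i,\ldots,u_j,v_j\}$.
\item[(iii)] $|g(v_i,w)|\le1$ for all $w\in\{u_{i+1},v_{i+1},\ldots,u_j,v_j\}$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on~$j$. We may assume that no proper full subcomplex of~$\Lambda'$ has non-zero~$\widetilde H_j$. Choose vertices $u_0,v_0$ of~$\Lambda'$ with the largest value of $|g(u_0,v_0)|$. This value is greater than~$1$, since $\Lambda'$ is not a simplex. For $j=0$ we are done.

Suppose $j\ge1$. Let $\Lambda''$ be the link of~$v_0$ in~$\Lambda'$. It is a full subcomplex of~$\Lambda$, since $\Lambda$ is a clique complex. The complex~$\Lambda'$ is the union of the subcomplex $\Lambda'\setminus v_0$, obtained by deleting~$v_0$, and a cone over~$\Lambda''$. So we have an exact sequence
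$$
\widetilde H_j(\Lambda'\setminus v_0)\to\widetilde H_j(\Lambda')\to\widetilde H_{j-1}(\Lambda'').
$$
The first group vanishes by minimality, so the last one does not. The inductive hypothesis for~$\Lambda''$ provides $u_1,v_1,\ldots,u_j,v_j$. For $i=0$, property~(ii) holds by the choice of~$u_0,v_0$, and property~(iii) holds because these vertices lie in the link of~$v_0$.
\end{proof}

\begin{propos}\label{propos_link}
If $n\le2k+1$, then $\widetilde H_k(\Lambda')=0$ for every full subcomplex $\Lambda'\subset\Lambda$.
\end{propos}

\begin{proof}
Assume the contrary, and apply Lemma~\ref{lem_pairs} with $j=k$. Consider the matrix of the values of~$g$ on $u_0,\ldots,u_k,v_0,\ldots,v_k$. Its order is $2k+2>n$, so its determinant is zero. For each~$i$, divide the row and the column corresponding to~$u_i$ by~$h_i$, and apply~$\varphi$ to all entries.

For $i\le m$, the entry $g(u_i,u_m)/(h_ih_m)$ goes to~$0$, since $|g(u_i,u_m)|\le|h_i|$ and $|h_m|>1$. The entry $g(u_i,v_m)/h_i$ goes to a finite element for $m>i$ by~(ii), to~$1$ for $m=i$, and to~$0$ for $m<i$ by~(i) and~(iii). The entries $g(v_i,v_m)$ are finite. So all entries are finite, and we obtain
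$$
\det\begin{pmatrix}0&U\\U^{t}&*\end{pmatrix}=0,
$$
where $U$ is upper unitriangular. But this determinant equals~$\pm1$.
\end{proof}

To prove Main Lemma, we add the vertices of $\V\setminus\W$ to~$\W$ one at a time. Suppose $o\notin\W$. The complex $K_\varphi[\W\cup\{o\}]$ is the union of~$K_\varphi[\W]$ and a cone over a full subcomplex~$\Lambda'$ of the link of~$o$. We have an exact sequence
$$
\widetilde H_k(\Lambda')\to H_k(K_\varphi[\W])\to H_k(K_\varphi[\W\cup\{o\}]).
$$
By Proposition~\ref{propos_link}, the second arrow is injective. This completes the proof of Main Lemma, and hence of Theorems~\ref{theorem_general} and~\ref{theorem_main}.

\section{Residues of diagonals}\label{section_res}

Theorem~\ref{theorem_res} is a consequence of the following statement.

\begin{propos}\label{propos_res}
Suppose that $\rho(a,b)$ can be domed. Let $\varphi\colon\C\to L\cup\{\infty\}$ be a place such that $\varphi(b)=\infty$. Then $\varphi(a)$ belongs to the image of~$\Z$ in~$L$.
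\end{propos}

\begin{proof}
We may assume that $a\ne1$. Let $Y$ be a sum of unit triangles with boundary $ABCD$. By Corollary~\ref{cor_key} for $\sigma=AB$, the number~$a$ is finite. Consider the $2$-cycle
$$
Z=Y+ABC+ACD.
$$
All edges of~$Z$ except~$AC$ have unit length, and $AC$ lies in exactly two triangles of~$Z$. We identify an edge with its vector, defined up to sign.

In~$\C^3$, the orthogonal complement of a unit vector contains two isotropic lines. So we can choose distinct isotropic lines orthogonal to~$AB$ and to~$AD$ respectively. These lines are not orthogonal to each other, since $\C^3$ has no totally isotropic planes. Hence there are linear coordinates $\xi,\eta,z$ on~$\C^3$ such that
$$
e\cdot e=\xi(e)\eta(e)+z(e)^2,\qquad\eta(AB)=0,\qquad\xi(AD)=0.
$$
Then $z(AB)=\pm1$ and $z(AD)=\pm1$. Directing both vectors away from~$A$, we get $2-b^2=2\,AB\cdot AD=\xi(AB)\eta(AD)\pm2$. Hence $|\xi(AB)\eta(AD)|>1$.

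We may replace $(\xi,\eta)$ with $(\xi/\lambda,\lambda\eta)$ for any $\lambda\in\C^*$. The value group of~$\varphi$ is divisible, so there are infinitely many values~$|\lambda|$ strictly between $|\eta(AD)|^{-1}$ and~$|\xi(AB)|$. Avoiding finitely many of them, we achieve that $|\xi(AB)|>1$, $|\eta(AD)|>1$, and every edge~$e$ of~$Z$ is of exactly one of the following three types:
\begin{itemize}
\item \textit{positive}: $|\xi(e)|>\max(1,|\eta(e)|)$;
\item \textit{negative}: $|\eta(e)|>\max(1,|\xi(e)|)$;
\item \textit{neutral}: $|\xi(e)|<1$ and $|\eta(e)|<1$.
\end{itemize}
The edge~$AB$ is positive, and the edge~$AD$ is negative.

No triangle of~$Z$ has both a positive side~$e$ and a negative side~$e'$. Indeed, since $e\cdot e$ is finite, we have
$$
|z(e)|^2\le\max(1,|\xi(e)\eta(e)|)<|\xi(e)|^2,
$$
and similarly $|z(e')|<|\eta(e')|$. So the first summand in
$$
2\,e\cdot e'=\xi(e)\eta(e')+\xi(e')\eta(e)+2z(e)z(e')
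$$
dominates, and $2\,e\cdot e'$ is infinite. But it is an integer combination of the squared side lengths of the triangle, which are finite.

Let $Z^+$ be the sum of the triangles of~$Z$ that have a positive side. No negative edge enters~$\partial Z^+$. No positive edge does either, since all triangles of the cycle~$Z$ containing it belong to~$Z^+$. So $\partial Z^+$ consists of neutral edges. The triangle~$ABC$ belongs to~$Z^+$, and $ACD$ does not. Hence $AC$ enters the $1$-cycle~$\partial Z^+$. It follows that $AC$ is neutral, and that $A$ and~$C$ are joined by a path of neutral unit edges.

For a neutral edge~$e$ we have $\varphi(z(e))^2=\varphi(e\cdot e)$. Thus $\varphi(z(e))=\pm1$ for every edge of the path, while $\varphi(z(AC))=\pm\varphi(a)$. The proposition follows, since $z$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_res}]
For~(1), extend the reduction modulo~$p$ of the $p$-integral rationals to a place of~$\C$, and apply Proposition~\ref{propos_res}. For~(2), suppose that $b$ is transcendental. Consider the homomorphism $\overline\Q[1/b]\to\overline\Q$ that is identical on~$\overline\Q$ and sends $1/b$ to~$0$, and extend it to a place of~$\C$. We obtain $a\in\Z$. Since $0<a<2$, this means that $a=1$.
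\end{proof}

\section{Planar curves}\label{section_planar}

\begin{proof}[Proof of Theorem~\ref{theorem_planar}]
Identify the plane of the curve with~$\C$, so that the vertices are $p_0=0$ and $p_j=u_1+\dots+u_j$. The squared distances are $\ell_{ij}=(p_i-p_j)(\bar p_i-\bar p_j)$, and $\bar u_j=1/u_j$. Put $t=1/u_1$. For $2\le j\le N-2$, put $s_j=tu_j$ if $j$ is odd, and $s_j=t/u_j$ if $j$ is even. The numbers $t,s_2,\ldots,s_{N-2}$ are algebraically independent. So there is a place $\varphi\colon\C\to\C\cup\{\infty\}$ with $\varphi(t)=0$ and $\varphi(s_j)=1$ for all~$j$.

For $j\le N-2$, the pair $(\varphi(tu_j),\varphi(t\bar u_j))$ equals $(1,0)$ if $j$ is odd and $(0,1)$ if $j$ is even. Therefore
$$
(\alpha_j,\beta_j):=\bigl(\varphi(tp_j),\varphi(t\bar p_j)\bigr)=\bigl(\lceil j/2\rceil,\lfloor j/2\rfloor\bigr),\qquad 0\le j\le N-2.
$$
If $i,j\le N-2$ differ by at least~$2$, then $\varphi(t^2\ell_{ij})=(\alpha_i-\alpha_j)(\beta_i-\beta_j)\ne0$, so $\ell_{ij}$ is infinite.

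Consider the last vertex. Put $X=tp_{N-1}$ and $X'=t\bar p_{N-1}$. We have
$$
XX'=t^2,\qquad(X-tp_{N-2})(X'-t\bar p_{N-2})=t^2.
$$
Subtracting, we get $t\bar p_{N-2}X+tp_{N-2}X'=t^2p_{N-2}\bar p_{N-2}$. The coefficients of this linear equation have finite non-zero $\varphi$-values. So if one of $X$, $X'$ were infinite, then both would be, contrary to $XX'=t^2$. Hence both are finite, and $(\varphi(X),\varphi(X'))$ is either $(0,\beta_{N-2})$ or $(\alpha_{N-2},0)$. Since $N\ge5$, we have $\alpha_{N-2}\ge2$ and $\beta_{N-2}\ge1$. In the first case $\varphi(t^2\ell_{1,N-1})=-\beta_{N-2}\ne0$. In the second case $\varphi(t^2\ell_{2,N-1})=1-\alpha_{N-2}\ne0$.

So every vertex~$p_j$ with $j\ne1,2$ has infinite squared distance to $p_1$ or to~$p_2$. In particular, the side $p_1p_2$ occurs in the curve only once. By Corollary~\ref{cor_key} for $\sigma=p_1p_2$, the curve cannot be domed.

Outside a subset of smaller dimension, the space of planar integral curves is a double covering of an open subset of the torus with coordinates $u_1,\ldots,u_{N-2}$. These coordinates are algebraically independent almost everywhere, which gives the last assertion.
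\end{proof}

\section{Cobordisms of curves}\label{section_cob}

Let $\mathcal X$ be the set of all sequences of points $p_0=0,p_1,\ldots,p_{N-1}$ in~$\C^3$ such that cyclically consecutive points are at squared distance~$1$, and $p_{N-2}\cdot p_{N-2}\notin\{0,4\}$. Forgetting~$p_{N-1}$, we obtain a locally trivial bundle. Its base is a Zariski open subset of a product of $N-2$ smooth irreducible quadrics, and its fibres are smooth irreducible affine conics. So $\mathcal X$ is a connected complex manifold. Up to translations and a subset of smaller dimension, its real locus is the space of all integral curves with $N$ sides.

We call a real point $\gamma\in\mathcal X$ \textit{general} if every polynomial with rational coefficients that vanishes at~$\gamma$ vanishes on~$\mathcal X$. A polynomial that is not identically zero on~$\mathcal X$ vanishes on a subset of measure zero of the real locus. Hence almost all curves are general, and it suffices to prove Theorem~\ref{theorem_cob} for them.

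We shall use a place for which all diagonals are infinite and have the same order. It shrinks unit segments to isotropic ones.

\begin{lem}\label{lem_null}
For a general curve~$\gamma$, there are a number $\varepsilon\in\R^*$ and a place $\varphi\colon\R\to\C\cup\{\infty\}$ with the following properties. We have $\varphi(\varepsilon)=0$, the points $\varepsilon p_j$ have finite coordinates, and the sides of the polygon with vertices $\varphi(\varepsilon p_j)\in\C^3$ are non-zero and pairwise non-parallel.
\end{lem}

\begin{proof}
For $j=1,\ldots,N$, put
$$
\nu_j=\Bigl(\prod_{m\ne j}(j-m)\Bigr)^{-1}\bigl(1-j^2,\ \sqrt{-1}\,(1+j^2),\ 2j\bigr),
$$
where $m$ runs from $1$ to~$N$. These vectors are isotropic and pairwise non-parallel. By the Lagrange interpolation formula, their sum is zero, since $N\ge4$. Consider the equations
$$
(P_j-P_{j-1})\cdot(P_j-P_{j-1})=\tau^2,\qquad j=1,\ldots,N,
$$
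for points $P_1,\ldots,P_{N-1}\in\C^3$, where $P_0=P_N=0$. For $\tau=0$, they have the solution $P_j=\nu_1+\dots+\nu_j$. A linear dependence with coefficients~$\omega_j$ among the differentials of the left-hand sides at this point satisfies $\omega_j\nu_j=\omega_{j+1}\nu_{j+1}$ for $j<N$, hence is trivial. By the implicit function theorem, the solution extends to a solution~$P_j(\tau)$ that is holomorphic near $\tau=0$. We have $P_{N-2}(0)\cdot P_{N-2}(0)=2\nu_{N-1}\cdot\nu_N\ne0$. So the points $P_j(\tau)/\tau$ form a point of~$\mathcal X$ for all small $\tau\ne0$.

Since $\gamma$ is general, the correspondence $p_j\mapsto P_j(\tau)/\tau$ defines a homomorphism from the $\Q$-algebra generated by the coordinates of~$\gamma$ to the field of meromorphic germs at $\tau=0$. The third coordinate of~$p_1$ goes to a germ with a simple pole. Let $\varepsilon$ be the inverse of this coordinate. Then $\varepsilon$ and the coordinates of the points~$\varepsilon p_j$ go to holomorphic germs. Evaluating at $\tau=0$, we obtain a homomorphism to~$\C$ from the ring generated by these numbers. It sends $\varepsilon$ to~$0$ and $\varepsilon p_j$ to~$cP_j(0)$ with a constant $c\ne0$. Extend it to a place of~$\R$.
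\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_cob}]
Let $\gamma$ be general, and let $\varepsilon$ and~$\varphi$ be as in Lemma~\ref{lem_null}. On $5$-dimensional space consider the non-degenerate form
$$
\langle(s,x,t),(s',x',t')\rangle=st'+s't-2\,x\cdot x',
$$
where $x$ and~$x'$ have three coordinates. To a point $q\in\R^3$ we assign the vector $\hat q=(1,\varepsilon q,\varepsilon^2q\cdot q)$. Then
$$
\langle\hat q,\hat q'\rangle=\varepsilon^2(q-q')\cdot(q-q').
$$
Divide~$\hat q$ by its coordinate with the largest valuation, which is at least~$1$, and apply~$\varphi$. We get a point~$[q]$ of the projective space~$\C P^4$. If $q$ and~$q'$ coincide or are at distance~$1$, then $[q]$ and~$[q']$ are orthogonal. Totally isotropic subspaces of~$\C^5$ have dimension at most~$2$. Therefore \textit{the images of the vertices of any unit triangle lie on a projective line.}

For a projective line $\Lambda\subset\C P^4$ and a unit segment~$qq'$, define a $0$-chain $D_\Lambda(qq')$ to be $[q]+[q']$ if both points lie on~$\Lambda$, and zero otherwise. Extend $D_\Lambda$ to sums of unit segments by linearity. Since the coefficients are in~$\Z/2$, for each segment there is at most one line~$\Lambda$ with $D_\Lambda(qq')\ne0$.

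The mapping~$D_\Lambda$ vanishes on the boundary of any unit triangle. Indeed, suppose $\Lambda$ contains two distinct images of its vertices. Then it contains the images of all three vertices, and each of them is counted twice. Otherwise, each of the three summands is zero. So $D_\Lambda$ is an invariant of cobordism.

By Lemma~\ref{lem_null}, the endpoints of the $j$th side of~$\gamma$ have distinct images, which span a line~$\Lambda_j$. This line meets the hyperplane $s=0$ at a single point, whose $x$-component is the direction of the $j$th side of the polygon in the lemma. Hence $\Lambda_1,\ldots,\Lambda_N$ are pairwise distinct, and $D_{\Lambda_j}(\gamma)\ne0$ for all~$j$. Any union of curves cobordant to~$\gamma$ must contain, for each~$j$, a side on which $D_{\Lambda_j}$ is non-zero. These $N$ sides are distinct.
\end{proof}

\begin{remark}
In particular, at least $N/4$ rhombi are needed in Miranda's theorem for almost every curve with $N$ sides.
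\end{remark}

\section{Triangles with integral side lengths}\label{section_lg}

\begin{proof}[Proof of Theorem~\ref{theorem_lg}]
Let $\W=\{p_0,\ldots,p_{N-1}\}$ be the vertex set of~$\gamma$, put $p_N=p_0$, and let $\mathcal O$ be the ring of integers of~$\K$.

Assume~(1). Extend the reduction modulo~$\p$ of the $\p$-integral elements of~$\K$ to a place~$\varphi$ of~$\R$. Let $\V$ be the set of vertices of the spanning triangles. All these triangles belong to~$K_\varphi$, and $K_\varphi[\W]=K_\p(\gamma)$. So (2) follows from Main Lemma.

Assume~(2). Let $\p_1,\ldots,\p_r$ be the primes at which some squared diagonal of~$\gamma$ is not integral. If there are none, we span~$\gamma$ by the triangles $p_0p_jp_{j+1}$. Otherwise, choose $M$ such that all squared distances between points of~$\W$ have order at least~$-M$ at each~$\p_i$. By the Chinese Remainder Theorem, there are $\lambda_1,\ldots,\lambda_r\in\mathcal O$ such that $\lambda_1+\dots+\lambda_r=1$ and $\lambda_j\in\p_i^M$ whenever $j\ne i$.

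Let $\Pi$ be the simplicial complex on the vertex set~$\W^r$ whose simplices are the sets with $i$th projection a simplex of~$K_{\p_i}(\gamma)$ for each~$i$. For a vertex $w=(w_1,\ldots,w_r)$ of~$\Pi$, put
$$
q(w)=\lambda_1w_1+\dots+\lambda_rw_r\in\R^3.
$$
Let $\{w,w'\}$ be an edge of~$\Pi$, and put $e_i=w_i-w_i'$. The squared distance between $q(w)$ and~$q(w')$ is
$$
\sum_i\lambda_i^2\,e_i\cdot e_i+\sum_{i<j}\lambda_i\lambda_j\,(2\,e_i\cdot e_j).
$$
Each number $2\,e_i\cdot e_j$ is an integer combination of squared distances between points of~$\W$. So all summands are integral at the primes other than $\p_1,\ldots,\p_r$. At~$\p_i$, the summand $\lambda_i^2\,e_i\cdot e_i$ is integral by the definition of~$\Pi$, and all other summands are integral by the choice of the~$\lambda_j$. Hence $q$ takes every triangle of~$\Pi$ to a possibly degenerate triangle whose side lengths are algebraic integers.

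The mapping~$q$ takes the closed path $\delta$ with vertices $(p_j,\ldots,p_j)$, $j=0,\ldots,N$, to~$\gamma$. It remains to show that $\delta$ is homologous to zero in~$\Pi$. Consider the mapping
$$
\{0,\ldots,N\}^r\to\W^r,\qquad(j_1,\ldots,j_r)\mapsto(p_{j_1},\ldots,p_{j_r}).
$$
It sends the vertices of each unit cube of the grid into one simplex of~$\Pi$. So it extends to a continuous mapping of the cube~$[0,N]^r$ to~$\Pi$, which can be chosen to take the main diagonal to~$\delta$. The main diagonal is homotopic, with fixed endpoints, to a path along $r$ edges of this cube. Therefore $\delta$ is homologous to $\delta_1+\dots+\delta_r$, where $\delta_i$ is the closed path whose $i$th coordinate runs along~$\gamma$, while all other coordinates equal~$p_0$. The path~$\delta_i$ is the image of~$\gamma$ under a simplicial embedding $K_{\p_i}(\gamma)\to\Pi$. By~(2), it is homologous to zero.
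\end{proof}

\begin{remark}
A rhombus is homologous to zero in~$K_\p(\gamma)$ if and only if one of its squared diagonals is $\p$-integral. So a unit rhombus with algebraic diagonals bounds a sum of triangles whose side lengths are algebraic integers if and only if the denominator ideals of $a^2$ and~$b^2$ are coprime. For this larger class of triangles, the necessary conditions in Corollary~\ref{cor_main} are therefore also sufficient. By Theorem~\ref{theorem_res}, condition~(2) of that corollary is not sufficient for unit triangles.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} S. Anan'in, D. Korshunov, \textit{Moduli spaces of polygons and deformations of polyhedra with boundary}, Geom. Dedicata \textbf{218} (2024).

\bibitem{CSW} R. Connelly, I. Sabitov, A. Walz, \textit{The Bellows Conjecture}, Beitr. Algebra Geom. \textbf{38}:1 (1997), 1--10.

\bibitem{Gai12} A. A. Gaifullin, \textit{Generalization of Sabitov's Theorem to polyhedra of arbitrary dimensions}, Discrete Comput. Geom. \textbf{52}:2 (2014), 195--220.

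\bibitem{Gai17} A. A. Gaifullin, \textit{The bellows conjecture for small flexible polyhedra in non-Euclidean spaces}, Mosc. Math. J. \textbf{17}:2 (2017), 269--290.

\bibitem{GG} A. A. Gaifullin, S. A. Gaifullin, \textit{Deformations of period lattices of flexible polyhedral surfaces}, Discrete Comput. Geom. \textbf{51}:3 (2014), 650--665.

\bibitem{GGLS} M. Gallet, G. Grasegger, J. Legersk\'y, J. Schicho, \textit{Zero-sum cycles in flexible polyhedra}, Bull. Lond. Math. Soc. \textbf{54}:1 (2022), 112--125.

\bibitem{GP} A. Glazyrin, I. Pak, \textit{Domes over curves}, Int. Math. Res. Not. \textbf{2022}:18 (2022), 14067--14104.

\bibitem{Lan} S. Lang, \textit{Introduction to Algebraic Geometry}, Addison-Wesley, Reading, MA, 1972.

\bibitem{Mir} R. Miranda, \textit{Cobordism of domes over curves}, preprint, 2024.

\end{thebibliography}
\end{document}
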